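\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem*{thm3}{Theorem}
\newtheorem*{conj3}{Conjecture}
\newtheorem{thm2}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
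\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fX}{\mathfrak X}

\begin{document}

\title[Cubic fourfolds and the Section Property]{Distinguished cycles on moduli spaces attached to cubic fourfolds and the Section Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Vial conjectured that the Chow ring of a holomorphic symplectic variety has a subalgebra that contains the Chern classes and maps isomorphically onto the ring of cycles modulo numerical equivalence. They proved this Section Property for varieties built from abelian surfaces and special K3 surfaces. We extend their theorem to the infinite series of locally complete families of hyper-K\"ahler varieties that parametrize stable objects in Kuznetsov components of cubic fourfolds. Every member of these families has a multiplicative Chow--K\"unneth decomposition. The very general member has the Section Property if its dimension is at most $504$. In any dimension, products of members have the Section Property if the cubics have finite-dimensional motives, and for the very general cubic this hypothesis is necessary.
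\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

For a smooth projective variety $X$, let $\CH(X)$ be the rational Chow ring and $\overline\CH(X)$ its quotient by numerical equivalence. We say that $X$ has the \emph{Section Property} if $\CH(X)\to\overline\CH(X)$ has a section, as a homomorphism of graded algebras, whose image contains the Chern classes of $X$. O'Sullivan \cite{OS} proved that abelian varieties have this property. This paper establishes it for hyper-K\"ahler varieties of unbounded dimension that do not come from a surface.

\subsection{Motivation: the Section Property}
Guided by Beauville's splitting principle, Fu and Vial proposed the following.

\begin{conj3}[Fu--Vial {\cite[Conjecture 1]{FV}}]
Every smooth projective holomorphic symplectic variety has the Section Property.
\end{conj3}

They also expect a stronger condition, called $(\star)$. It asks that the motive $\h(X)$ be of abelian type, and that it have a marking for which the small diagonal and the Chern classes are distinguished \cite[Definition 3.7]{FV}. Their main result is this.

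\begin{thm3}[Fu--Vial {\cite[Theorems 1 and 2]{FV}}]
Condition $(\star)$, and hence the Section Property, holds for products of holomorphic symplectic varieties birational to generalized Kummer varieties or to Hilbert schemes of points on abelian surfaces, Kummer surfaces or K3 surfaces of Picard number at least $19$.
\end{thm3}

We call these the \emph{Fu--Vial varieties}. Other cases of the splitting principle have been studied for Hilbert schemes and moduli of sheaves on K3 surfaces \cite{Yin,MN,BFMS}, and for some locally complete families of small dimension. The results closest to ours concern a cubic fourfold $Y$. Its variety of lines satisfies the Beauville--Voisin conjecture \cite{Vo08} and has a multiplicative Chow--K\"unneth decomposition \cite{SV,FLV1}. On its Lehn--Lehn--Sorger--van Straten eightfold, generically defined cycles inject into cohomology \cite{FLV2}. The last result rests on the Franchetta property for $Y^4$, and the method would require higher powers of $Y$ in higher dimension. See also \cite{FF} for sixfolds of Kummer type.

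\subsection{Varieties attached to a cubic fourfold}
Let $Y$ be a smooth cubic fourfold and $\Ku(Y)=\langle\cO,\cO(1),\cO(2)\rangle^\perp$ its Kuznetsov component. The numerical Grothendieck group of $\Ku(Y)$, with the pairing $\langle\,,\rangle=-\chi$, contains a canonical root lattice $A_2$. Let $v\in A_2$ be primitive, and let $\sigma$ be a $v$-generic stability condition in the component constructed in \cite{BLMS}. By \cite[\S29]{BLMNPS}, the moduli space $M_\sigma(v)$ is a projective hyper-K\"ahler variety of K3$^{[n]}$-type, where $2n=v^2+2$.

A projective hyper-K\"ahler variety birational to such an $M_\sigma(v)$ will be said to be \emph{attached to $Y$}. As $Y$ varies, one obtains $20$-dimensional locally complete families of varieties of dimension $4,8,16,28,40,\dots$. The first two are the examples mentioned above.

\begin{thm2}\label{T:section}
Let $X$ be a product of Fu--Vial varieties and of varieties attached to cubic fourfolds whose motives are finite-dimensional in the sense of Kimura \cite{Kim}. Then $X$ has the Section Property. Moreover, a variety attached to $Y$ satisfies $(\star)$ if and only if $\h(Y)$ is of abelian type.
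\end{thm2}

For instance, the cyclic cubics $x_5^3=f(x_0,\dots,x_4)$ have motives of abelian type \cite{Lat}. They give $10$-dimensional families of hyper-K\"ahler varieties satisfying $(\star)$, of unbounded dimension and generically of Picard number one. The next two results make no assumption on the motive of $Y$.

\begin{thm2}\label{T:general}
Let $X$ be attached to $Y$, of dimension $2n$. Suppose that the transcendental part of $H^4(Y,\Q)$ has rank $r$ and only scalar Hodge endomorphisms, and that $n<r(r+1)/2$. Then $X$ has the Section Property. This applies when $Y$ is very general and $\dim X\le 504$.
\end{thm2}

\begin{thm2}\label{T:mck}
Every variety attached to a smooth cubic fourfold has a self-dual multiplicative Chow--K\"unneth decomposition for which the Chern classes lie in $\CH(X)_{(0)}$.
\end{thm2}

One would like to remove the hypothesis from Theorem \ref{T:section}. We do not achieve this, but we show that it is equivalent to Kimura's conjecture for cubic fourfolds, which is open.

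\begin{thm2}\label{T:converse}
Let $X$ be attached to a very general cubic fourfold, with $\dim X\ge8$. If $X^{46}$ has the Section Property, then every smooth cubic fourfold has a finite-dimensional motive.
\end{thm2}

\subsection{The method}
Markman's formula for the diagonal \cite{Mar1} makes $\h(M_\sigma(v))$ a summand of a sum of twists of the motives $\h(Y^k)$; see \cite{Bue,FFZ,FLV2}. We determine the nature of the multiplication. Every product of Chern characters of the universal object pushes forward to a polynomial in diagonals and hyperplane classes in $\CH(Y^k)$ (Theorem \ref{T:structure}).

The proof is an induction on $v$, starting from the variety of lines. For $v=a+b$, we compare morphisms from objects of class $a$ to objects of class $v$ with extensions of objects of class $b$ by objects of class $a$. The simplest case is Voisin's rational map of degree six onto the eightfold \cite{Vo16}, described through extensions in \cite{Chen}. An induction by extensions appears, for Fano threefolds, in \cite{LLPZ}. In general the two spaces are separated by many walls, and non-primitive classes occur. We cross the walls with the master spaces of Thaddeus \cite{Th} and the flags of Mochizuki \cite{Moc}. As in Joyce's reduced theory \cite{Joyce}, the correction terms vanish by the cosection principle of Kiem and Li \cite{KL}. The use of invariant theory in Theorem \ref{T:general} follows Yin \cite{Yin}.

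\medskip
\noindent\textbf{Conventions and Notations.}
We work over $\C$, and Chow groups have rational coefficients. For a cycle $\Xi$ on a proper space $S$ and a class $D$ on $S\times Y^k$, we write $\int_\Xi D$ for the push-forward of $D\cap(\Xi\times[Y^k])$ to $Y^k$. Virtual classes and virtual pull-backs for quasi-smooth derived stacks are those of \cite{Khan}, and $\int_S$ refers to the virtual class of $S$. Good moduli spaces are those of the underlying classical stacks. Chern classes are computed from Chern characters by the usual formulas, so twists by rational divisor classes make sense.

\section{Tautological cycles}

This section introduces the property that will be proved by induction and checks it for the variety of lines.

\subsection{Powers of a cubic fourfold}
Let $h$ be the hyperplane class, and put
\[\tau=\Delta_Y-\frac13\sum_{i=0}^4h^i\times h^{4-i},\qquad \ft=(Y,\tau,0).\]
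Thus $\h(Y)=\ft\oplus\bigoplus_{i=0}^4\one(-i)$. Let $R(Y^k)\subset\CH(Y^k)$ be the subalgebra generated by the pull-backs $h_i$ and $\tau_{ij}$. Its elements are called \emph{tautological}. Let $Y_K$ be the generic cubic, defined over the function field $K$ of the space of cubic forms over $\Q$. We use the following facts; see \cite{Diaz} and \cite[\S2]{FLV2}.
\begin{enumerate}
\item[(T1)] One has $\tau h_1=0$, $\tau^2=\frac{22}9h_1^4h_2^4$ and $\tau_{12}\tau_{13}=\frac13h_1^4\tau_{23}$. So $R(Y^k)$ is spanned by exterior products of copies of $\tau$ and powers of $h$, and push-forwards along projections preserve tautological cycles.
\item[(T2)] The image of $R(Y^k)$ in cohomology is the ring of invariants of the orthogonal group of $H^4_{\rm prim}(Y)$. The intersection pairing on this image is therefore non-degenerate.
\item[(T3)] For $k\le4$ one has $\CH(Y_K^k)=R(Y_K^k)$. This holds because four distinct points impose independent conditions on cubics.
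\end{enumerate}

A morphism between sums of Tate twists of tensor or symmetric powers of $\ft$ is \emph{tautological} if it is given by tautological cycles. By (T1), these morphisms are generated by $\tau\colon\one(-4)\to\ft\otimes\ft$, the dual pairing, and permutations. Hence a tautological morphism between objects of different weights is zero, and a tautological endomorphism of $\ft$ is a scalar.

\begin{defn}[Descendents and tame cycles]
Let $S$ be a smooth projective variety, and let $\kappa$ be a class, or a finite family of classes, in $\CH(S\times Y)$. Consider the products
\[\kappa_{i_1}(s,y_1)\cdots\kappa_{i_l}(s,y_l)\in\CH(S\times Y^l),\qquad l\ge0,\]
of homogeneous components of $\kappa$. A \emph{descendent} of $\kappa$ is a linear combination of images of such products under tautological correspondences from $Y^l$ to $Y^k$, where $k\geq0$. A cycle $\Xi$ on $S$ is \emph{tame} for $\kappa$ if $\int_\Xi D$ is tautological for every descendent $D$.
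\end{defn}

Descendents are stable under products and tautological correspondences. If $\Xi$ is tame for $\kappa$ and $\Xi'$ for $\kappa'$, then $\Xi\times\Xi'$ is tame for the pair $(\kappa,\kappa')$. We use the same terms when $S$ is a proper Deligne--Mumford stack and $\kappa$ is built from Chern characters of perfect complexes. A cycle on such a stack is a combination of images of smooth projective varieties, on which all computations can be made.

\subsection{The variety of lines}
Let $F$ be the variety of lines on $Y$ and $P\subset F\times Y$ the universal line. Let $\mathcal S$ be the tautological subbundle of rank two, and put $g=c_1(\mathcal S^\vee)$, $c=c_2(\mathcal S^\vee)$. Both are descendents of $P$.

\begin{prop}[Lines]\label{P:lines}
The cycle $[F]$ is tame for $P$.
\end{prop}

\begin{proof}
By specialization we may work over $K$. For a polynomial $\gamma$ in $g$ and $c$, put $Z_k(\gamma)=\int_F\gamma P_1\cdots P_k\in\CH(Y^k)$. By (T3), it is tautological for $k\le4$.

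We first treat $k=5$. Let $u=(\id\times\tau)_*P$. Then $P-u$ is a polynomial in $g,c,h$. It therefore suffices to show that
\[W(\gamma)=\int_F\gamma\,u_1\cdots u_5=(\tau^{\otimes5})_*Z_5(\gamma)\]
is tautological for each monomial $\gamma$. There are three cases.

\emph{Multiples of $c$.} We have $cP=h(g-h)P$ and $\tau h_1=0$. So $cu=0$.

\emph{Multiples of $g$.} Let $U\subset(\PP^5)^5$ be the set of distinct points and $C\subset U$ the set of collinear ones. On $C$, evaluation makes $\Sym^3\mathcal S^\vee$ a subbundle of $\bigoplus_i\cO(3h_i)$. The five equations of $Y^5$ form the section of this subbundle that defines $F$. The push-forward of $\gamma\cap[C]$ to $U$ is a polynomial in the $h_i$. By the excess intersection formula, its restriction to $Y^5\cap U$ is
\[3(h_1+\dots+h_5)Z_5(\gamma)-6Z_5(g\gamma).\]
On $Y^5$ this cycle is thus a polynomial in the $h_i$ plus a cycle supported on the big diagonals. It is tautological by (T3). Applying $\tau^{\otimes5}$ shows that $W(g\gamma)$ is tautological, and hence so is $Z_5(g\gamma)$.

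\emph{The case $\gamma=1$.} Let $T$ be a smooth projective model of the sixfold of ordered triangles on $Y$, on which the three lines $p_1,p_2,p_3\colon T\to F$ and their plane are defined. Since $Y$ contains no plane, $\sum p_i^*P$ is the family of plane sections. It is the restriction of a class on $T\times\PP^5$, so $\sum p_i^*u=0$. The push-forward of $[T]$ under $(p_1,p_2)$ is the incidence correspondence $I={}^tP\circ P$. The classes $p_1^*g$ and $p_2^*g$ are nef and big on a general fibre of $p_3$, which is a surface. Their intersection number $d$ on it is positive. Using primes for the two factors of $F\times F$, we get
\[d\,W(1)=-\int_{F\times F}I\,g'g''\prod_{j=1}^5(u'_j+u''_j).\]
Substitute $I={}^tP\circ P$ and expand. Each term is the image of $Z_k(g)\times Z_{7-k}(g)$ under a tautological correspondence, with $1\le k\le6$. For $2\le k\le5$ it is tautological. For $k=1$ or $6$, one factor of $Z_6(g)$ is paired with $Z_1(g)$, a multiple of a power of $h$. The result has the form $Z_5(g\gamma)$, which is tautological. This settles $k=5$.

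Now let $\mathcal D_j$ be the span of the descendents that involve at most $j$ factors $P$, multiplied by polynomials in $g$ and $c$. We have shown that the integrals of elements of $\mathcal D_5$ are tautological. By \cite[Proposition 3.3]{Vo08}, $\Delta_F$ is a polynomial of degree two in $I$, with coefficients polynomial in $g',g'',c',c''$. Let $\Delta_F$ act on $D\in\mathcal D_3$. This writes $D$ as a combination of elements of $\mathcal D_2$, acted on by correspondences $\int_FDD'$ with $D'\in\mathcal D_2$. These are tautological, so $\mathcal D_3=\mathcal D_2$. By induction $\mathcal D_j=\mathcal D_2$ for all $j\geq2$.
\end{proof}

\section{Reduced virtual classes}

From here until Theorem \ref{T:structure}, we assume that $Y$ has no non-zero primitive Hodge class. We attach a cycle $\Xi_v$ to each non-zero $v\in A_2$, primitive or not.

\subsection{Semistable objects}
Fix a stability condition $(Z,\cP)$ on $\Ku(Y)$ in the component of \cite{BLMS}. Write $\phi^+$ and $\phi^-$ for the extreme Harder--Narasimhan phases. We recall the following from \cite{BLMS,BLMNPS}.

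The numerical Grothendieck group is $A_2$, and $Z\colon A_2\otimes\mathbb R\to\C$ is an isomorphism. We regard $\ch(v)$ as a polynomial in $h$. The conditions $\phi^+\le\theta$ and $\phi^-\ge\theta$ are open in families. The semistable objects of class $v$ and of a given phase $\phi_v$ form a derived stack $\fM(v)$ of finite type, with a proper good moduli space $M(v)$. Its tangent complex at $E$ is $\RHom(E,E)[1]$, so it is quasi-smooth by Serre duality.

Each phase $\phi_v$ is the phase of stable objects $G$ with $|Z(G)|$ arbitrarily large. Indeed, let $G_0$ be stable of this phase. Near $G_0^{\oplus N}$, the moduli stack is \'etale locally that of $N$-dimensional modules over the preprojective algebra of a quiver with one vertex and $\frac12\dim\Ext^1(G_0,G_0)\ge2$ loops \cite{Dav}. If $x,y$ generate the matrix algebra, the identity $[x,y]+[y,x]=0$ provides a simple module.

\subsection{Removing the trace}
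A class in $H^{-1}(\fX,\cO)$ on a derived stack $\fX$ is the same as a morphism, up to homotopy, to $\mathbb A^1[-1]=0\times_{\mathbb A^1}0$. This derived scheme has virtual dimension $-1$, so its virtual class is zero. The next lemma is a case of Pridham's description of the semiregularity map \cite{Pri}.

\begin{lem}\label{L:trace}
A family $\cE$ of objects of $\Ku(Y)$ over a derived stack $\fX$ locally of finite type defines a class $\varpi(\cE)\in H^{-1}(\fX,\cO)$. This class is compatible with pull-back and additive in exact triangles. At a point $x$ with fibre $E$, its differential is the composition
\[H^1(T_x\fX)\longrightarrow\Ext^2(E,E)\xrightarrow{\ \tr_E\ }\C,\]
where $\tr_E\ne0$ if $E\ne0$.
\end{lem}

\begin{proof}
Hodge-completed derived de Rham cohomology computes singular cohomology. It vanishes in negative degrees, and in degree zero it injects into $H^0(\fX,\cO)$. Thus $H^0(F^1\mathrm{DR}(\fX))=H^{-1}(\fX,\cO)$. Choose a generator $\eta$ of $H^{3,1}(Y)=F^3H^4(Y)$ and put
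\[\varpi(\cE)=\int_Y\ch_2(\cE)\,\eta\in H^0(F^1\mathrm{DR}(\fX)).\]
This is functorial and additive. The Hodge component of $\ch_2$ is half the trace of the square of the Atiyah class. So the differential has the stated form, with $\tr_E(e)=\pm\int_Y\eta\wedge\tr(\mathrm{At}(E)\circ e)$.

By \cite[\S\S3--4]{KM}, contracting $\mathrm{At}(E)$ with $\eta\in H^1(T_Y(-3))$ gives a non-zero multiple of the linkage class of $E$. For $E\in\Ku(Y)$, this class induces an isomorphism $\Ext^2(E,E)\to\Ext^4(E,E(-3))$. The trace on the target is Serre dual to $\id_E$, so it is non-zero.
\end{proof}

\begin{defn}[Admissible stacks]\label{D:adm}
A derived stack $\fX$, equipped with a family $\cE$ of non-zero objects of $\Ku(Y)$ and a vector bundle $\cV$, is \emph{admissible} if:
\begin{enumerate}[(i)]
\item it is of finite type, with affine diagonal and a proper good moduli space;
\item it is quasi-smooth, and at each point $x$ the map $H^1(T_x\fX)\to\Ext^2(E,E)$ is surjective and $\Aut(x)\to\Aut(E)$ is injective;
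\item every non-trivial cocharacter of $\Aut(x)$ acts non-trivially on $\cV_x$.
\end{enumerate}
\end{defn}

Let $\fX^{\rm red}$ be the fibre of $\varpi(\cE)\colon\fX\to\mathbb A^1[-1]$. It has the same classical truncation as $\fX$. By (ii) it is quasi-smooth, with obstruction space $\ker(H^1(T_x\fX)\to\C)$. Let $\fF\to\fX^{\rm red}$ be the bundle of complete flags in $\cV$. Let $\epsilon$ be the top Chern class of its relative tangent bundle, divided by $(\operatorname{rk}\cV)!$. Then $\epsilon$ has degree one on the fibres.

\subsection{Changing the linearization}
\'Etale locally over its good moduli space, $\fX$ is the quotient of an affine scheme by a reductive group \cite{AHR}. Geometric invariant theory therefore applies relatively to that space. A $\Q$-line bundle $L$ on $\fF$, ample over $\fX$, has a semistable locus $\fF(L)$, whose good moduli space is projective over that of $\fX$. We call $L$ \emph{good} if $\fF(L)$ is Deligne--Mumford. In that case $\fF(L)$ is proper, and it does not change under small perturbations of $L$.

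\begin{prop}[Invariance]\label{P:inv}
Let $\fX$ be admissible, and let $L_0,L_1$ be good. Suppose that every non-trivial cocharacter of a stabilizer of $\fF$ that acts on $E$ by homotheties acts on $L_0$ and $L_1$ with non-zero weights of the same sign. Then
\[\int_{\fF(L_0)}D=\int_{\fF(L_1)}D\quad\text{in }\CH(Y^k)\]
for every motivic cohomology class $D$ of bidegree $(2i,i)$ on $\fF\times Y^k$.
\end{prop}

\begin{proof}
Let $N$ be the $\Q$-vector space spanned by $L_0$, $L_1$ and the graded pieces of the universal flag. For a point $x$ of $\fF$, let $T_x$ be a maximal torus of $\Aut(x)$. By (iii), $N$ surjects onto the rational characters of $T_x$, and only finitely many kernels occur. After perturbing and rescaling, we may assume that $L_0,L_1$ are line bundles, non-trivial on $T_x$ if $\dim T_x=1$ and linearly independent on $T_x$ if $\dim T_x\ge2$.

Consider the $\PP^1$-bundle over $\fF$ with two disjoint sections on which $\cO(1)$ restricts to $L_0$ and $L_1$. Let $\fW$ be the semistable locus of $\cO(1)$. It meets the sections in $\fF(L_0)$ and $\fF(L_1)$.

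Let $w\in\fW$ lie over $x$ and on neither section. Then $\Aut(w)$ is the kernel of the character $L_0\otimes L_1^{-1}$ of $\Aut(x)$. Since $w$ is semistable, its identity component also acts trivially on $L_0$. By the choice of $L_0,L_1$, this forces $\dim T_x\le1$, and $\Aut(w)$ contains no non-trivial torus. The closed points of $\fW$ have reductive stabilizers, which are therefore finite. So $\fW$ is a proper quasi-smooth Deligne--Mumford stack.

Let $\mathbb G_m$ act on $\fW$ by scaling the fibres. Its fixed locus consists of $\fF(L_0)$, $\fF(L_1)$ and components $C$ disjoint from the sections. We claim that $[C]^{\rm vir}=0$.

A point of $C$ determines a non-trivial cocharacter of $\Aut(x)$. By semistability, some convex combination of its weights on $L_0$ and $L_1$ is zero. So it does not act by homotheties, and the weight decomposition $\cE|_C=\bigoplus\cE_j$ has at least two non-zero summands. The obstruction space of $C$ is the fixed part of that of $\fX^{\rm red}$. By (ii), it surjects onto the kernel of
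\[\textstyle\sum_j\tr_{E_j}\colon\bigoplus_j\Ext^2(E_j,E_j)\to\C.\]
If $E_j\ne0$, Lemma \ref{L:trace} shows that $\tr_{E_j}$ is non-zero on this kernel. Hence $\varpi(\cE_j)\colon C\to\mathbb A^1[-1]$ is quasi-smooth, and $[C]^{\rm vir}$ is the virtual pull-back of zero.

The virtual localization formula holds for quasi-smooth Deligne--Mumford stacks without any global resolution hypothesis \cite{AKLPR}. Let $t$ be the equivariant parameter and $\delta=c_1(L_0\otimes L_1^{-1})$. For a suitable sign of $t$, the formula says that
\[\int_{\fF(L_0)}\frac{D}{t+\delta}-\int_{\fF(L_1)}\frac D{t+\delta}\]
is a polynomial in $t$. Take the coefficient of $t^{-1}$.
\end{proof}

\subsection{The cycles \texorpdfstring{$\Xi_v$}{Xi}}\label{S:xi}
Let $v\ne0$. Choose a stable object $G$ of phase $\phi_v$ with $|Z(G)|>|Z(v)|$. For $E\in\fM(v)$ we have $\Hom(G,E)=\Hom(E,G)=0$. So $\cV=\RHom(G,\cE)[1]$ is a vector bundle. A non-zero summand $E'$ of $E$ contributes a subspace of dimension $\langle G,E'\rangle>0$ to its fibre. Thus $\fM(v)$ is admissible.

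On the flag bundle, choose $L_v$ general among the relatively ample combinations of the graded pieces of the flag on which homotheties act trivially. At a closed point of $\fF(L_v)$, the homotheties then have finite index in the stabilizer. The first step $\cV_1$ of the flag has weight one. Therefore $\fF(L_v)=S_v\times B\mathbb G_m$, where $S_v$ is the complement of the zero section in $\cV_1$. This is a proper Deligne--Mumford stack, and it carries a family $\cE$. Put
\[\Xi_v=\epsilon\cap[S_v]^{\rm vir}\in\CH_{v^2+2}(S_v).\]

For any family $\cE$ of class $v$, define a divisor class on the base and a normalized Chern character by
\[\ell(\cE)=\frac1{\chi(v,v)}\Big[\int_Y\ch(v)^\vee\ch(\cE)\td_Y\Big]_1,\qquad\kappa(\cE)=\ch(\cE)e^{-\ell(\cE)}.\]
Twisting $\cE$ by a line bundle from the base does not change $\kappa(\cE)$.

\begin{defn}[Tame classes]
The class $v$ is \emph{tame} if $\Xi_v$ is tame for $\kappa(\cE)$, for all choices of $G$ and $L_v$.
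\end{defn}

Suppose that $v$ is primitive, with $v^2+2=2n$. Then $\fM(v)^{\rm red}$ is smooth, $S_v\to M(v)$ is a smooth projective bundle of flag varieties, and $\Xi_v$ pushes forward to $[M(v)]$. The two pull-backs of $\cE$ to $S_v\times_{M(v)}S_v$ differ by a line bundle. Hence $\kappa(\cE)$ is the pull-back of a class $\kappa$ on $M(v)\times Y$, namely of the push-forward of $\epsilon\,\kappa(\cE)$. So $v$ is tame exactly when $[M(v)]$ is tame for $\kappa$.

Let $W$ be the class on $M(v)\times M(v)$ with $\ch(W)=-\int_Y\kappa'^\vee\kappa''\td_Y$. We have
\begin{equation}\label{E:diag}
\Delta_{M(v)}=c_{2n}(W),\qquad \ch(T_{M(v)})=2+\Delta^*\ch(W).
\end{equation}
The second formula is Riemann--Roch. The first is Markman's \cite[Theorem 1]{Mar1}, valid here by \cite[Proposition 5.2]{FFZ}. It is insensitive to the normalization, because $W$ has rank $2n-2$ and Markman's argument also gives $c_{2n-1}(W)=0$.

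\begin{lem}[Roots]\label{L:roots}
The six roots of $A_2$ are tame.
\end{lem}

\begin{proof}
For a line $l$, the kernel of $H^0(I_l(1))\otimes\cO\to I_l(1)$ lies in $\Ku(Y)$. It determines $l$, has four-dimensional $\Ext^1$, and its class is a root \cite{KM}. The shift and the autoequivalence given by tensoring with $\cO(1)$ and mutating through $\cO$ act transitively on the roots \cite{Huy}. For our $Y$, objects with four-dimensional $\Ext^1$ are stable \cite[Appendix A]{BLMS}. For each root $v$ we thus obtain a family over $F$ that induces an isomorphism $F\to M(v)$. By Riemann--Roch, its Chern character is a descendent of $P$. Apply Proposition \ref{P:lines}.
\end{proof}

\section{Operations preserving tameness}

Let $a,b\in A_2$ be non-zero, with $a$ primitive and $\phi_a<\phi_b<\phi_a+1$. Put $v=a+b$, so that $\phi_a<\phi_v<\phi_b$. We show that, under a numerical condition, tameness passes from $a$ and $b$ to $v$.

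\subsection{Morphisms and extensions}
Let $H$ be a perfect complex in degrees $0,1$. Let $p\colon\PP(H)\to S$ be its derived projective bundle of lines. Locally, this is the zero locus of $\cO(-1)\to H^1$ in $\PP(H^0)$. The morphism $p$ is proper and quasi-smooth. For $\xi=c_1(\cO(1))$ and $j\ge0$, the definition of Segre classes gives
\begin{equation}\label{E:segre}
p_*(\xi^j\cap p^!\Xi)=c_{j+1-\operatorname{rk}H}(-H)\cap\Xi.
\end{equation}
The formula remains true if $\xi$ is replaced by $\xi+\delta$ and $H$ is twisted by $-\delta$, for a rational divisor class $\delta$ on $S$.

Write $\cA$, $\cE^0$, $\cB^0$ for the families on $S_a$, $S_v$, $S_b$. Consider
\[p\colon\PP(\RHom(\cA,\cE^0))\to S_a\times S_v,\qquad q\colon\PP(\RHom(\cB^0,\cA[1]))\to S_a\times S_b.\]
Both complexes lie in degrees $0,1$, by stability and Serre duality. Both spaces carry a triangle $\cA\to\cE\to\cB$. On the first $\cE=\cE^0(1)$, and on the second $\cB=\cB^0(-1)$, the twists being by the relative $\cO(1)$.

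\begin{prop}[Exchange]\label{P:exchange}
For every descendent $D$ of $(\ch\cA,\ch\cE)$,
\[\int_{p^!(\Xi_a\times\Xi_v)}D=\int_{q^!(\Xi_a\times\Xi_b)}D.\]
\end{prop}

\begin{proof}
Recall that $S_a$ is a smooth projective variety. We absorb its class $\epsilon$ into $D$ and replace $\Xi_a$ by $[S_a]$.

\emph{Step 1: the stacks of triangles.}
For $\theta\in[\phi_v,\phi_b]$, let $\fX_\theta$ be the derived stack of pairs consisting of a point $s\in S_a$ and a triangle
\[A=\cA_s\xrightarrow{\ f\ }E\longrightarrow B,\qquad [E]=v,\qquad\phi^+(E)\le\theta\le\phi^-(B).\]
It is open in the total space of $\RHom(\cA,\cE)$ over the product of $S_a$ with the stack of objects $E$. It is equally open in the total space of $\RHom(\cB,\cA[1])$. Since $S_a$ is smooth, $\varpi(\cA)=0$ and $\varpi(\cE)=\varpi(\cB)$. So $\cE$ and $\cB$ define the same $\fX_\theta^{\rm red}$.

The phases of $E$ lie in $[\phi_a,\phi_b]$ and those of $B$ in $[\phi_v,\phi_a+1]$. Both intervals have length less than one, and $Z(A_2)$ is discrete. So the Harder--Narasimhan factors of all these objects have finitely many classes, and $\fX_\theta$ is of finite type. Call $\theta$ a \emph{wall} if it is the phase of such a factor. The endpoints $\phi_v$ and $\phi_b$ are walls. Between consecutive walls $\fX_\theta$ is constant, and its stabilizers are trivial because $\Hom(B,E)=0$.

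Fix a wall $\theta$. The heart $\cH=\cP(\theta-1,\theta]$ is noetherian and contains $A$. The conditions defining $\fX_\theta$ say that $E\in\cH$ and that $\coker f$ belongs to $\cP(\theta)$.

\emph{Step 2: the stack at an interior wall is admissible.}
Let $\phi_v<\theta<\phi_b$. We check Definition \ref{D:adm} for the family $\cE$.

Since $\Hom(B,A)=0$ and $A$ is stable, a non-zero map $E\to A$ would split $f$. Then $B$ would be a summand of $E$, hence semistable of phase $\theta\ne\phi_b$. So $\Hom(E,A)=0$, and $\RHom(A,E)$ lies in degrees $0,1$. The stack of objects is quasi-smooth at $E\in\cH$. This proves (ii).

For (i) we use three results of \cite{AHLH}. First, the stack of objects of $\cH$ is $\Theta$-reductive and S-complete (\S7). Second, both properties pass to affine stacks over it (\S3), and then to the semistable locus of a line bundle when that locus is open (\S6). Third, a stack of finite type with affine diagonal and these two properties has a separated good moduli space (Theorem A).

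The classical stack of all $(s,E,f)$ with $E\in\cH$ is affine over the product of $S_a$ with the stack of objects of $\cH$. A filtration of one of its points is a decreasing filtration $E_{\ge j}$ of $E$ in $\cH$ with $\im f\subset E_{\ge0}$. Choose $x\in A_2$ such that $\rho=\chi(x,-)$ is non-negative on $\cH$ and vanishes exactly on $\cP(\theta)$. The weight of $\det\RHom(x,\cE)$ on the filtration is
\[\sum_{j\ge1}\rho(E_{\ge j})-\sum_{j\le0}\rho(E/E_{\ge j}).\]
It is non-negative for all filtrations if and only if $\rho(\coker f)=0$. So $\fX_\theta$ is a semistable locus, and it has a separated good moduli space.

Every point degenerates to the direct sum of $A\twoheadrightarrow\im f$ and $\coker f$. The good moduli space is therefore covered by the images of finitely many products of a Quot space of $\cA/S_a$ in $\cH$ with a stack of semistable objects of phase $\theta$. Both factors satisfy the existence part of the valuative criterion \cite[\S\S11, 21]{BLMNPS}. This proves (i).

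For (iii), choose $G$ stable of phase $\theta$, with $|Z(G)|$ larger than the masses of all the objects $E$ and $B$. Then $G$ is simple in $\cH$, and $\Hom(G,E)=\Hom(\coker f,G)=0$. Represent $\RHom(\cA,G)$ by a complex of vector bundles $V^0\to V^1$ on $S_a$. The complex $\RHom(E,G)$ lies in degrees $0,1$, and $\Hom(E,G)$ injects into $\Hom(A,G)\subset V^0_s$. So
\[\cV=\operatorname{cone}\big(\RHom(\cE,G)\to V^0\big)\]
is a vector bundle. A cocharacter gives a decomposition $E=\bigoplus E_j$ with $\im f\subset E_0$ and $E_j\in\cP(\theta)$ for $j\ne0$. For such $j$, the space $\Ext^1(E_j,G)$ occurs in $\cV$ with weight $-j$. Its dimension $\langle E_j,G\rangle$ is positive if $E_j\neq0$. This proves (iii).

\emph{Step 3: crossing an interior wall.}
For any wall $\theta$, let $y\in A_2$ have phase $\theta$, and put $L_\pm=\det\RHom(y,\cE)^{\mp1}$. The filtrations inside $\fX_\theta$ are those with $\mathrm{gr}_jE\in\cP(\theta)$ for $j\ne0$. On such a filtration, the weight of $L_\pm$ is a positive multiple of $\pm\sum_jj\,|Z(\mathrm{gr}_jE)|$.

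By the Hilbert--Mumford criterion, a point is $L_+$-semistable if and only if $f$ is surjective. It is $L_-$-semistable if and only if $E$ has no non-zero subobject in $\cP(\theta)$. The two semistable loci are thus the stacks $\fX_{\theta+}$ and $\fX_{\theta-}$ of the adjacent chambers, when these chambers exist.

For $L$ relatively ample on $\fF$ and $N\gg0$, the stack $\fF(L_\pm^N\otimes L)$ is the whole flag bundle over $\fX^{\rm red}_{\theta\pm}$. At an interior wall $f\ne0$, since $f=0$ would force $E\in\cP(\theta)$. So no non-trivial cocharacter acts by homotheties. Proposition \ref{P:inv}, applied to $\epsilon D$, gives
\[\int_{\fX^{\rm red}_{\theta-}}D=\int_{\fX^{\rm red}_{\theta+}}D.\]

\emph{Step 4: the two ends.}
For $\theta=\phi_v$, the stack $\fX_\theta$ is the whole total space of $\RHom(\cA,\cE)$ over $S_a\times\fM(v)$. Homotheties contract its fibres, so its good moduli space is $S_a\times M(v)$. It is admissible for the bundle $\cV$ of \S\ref{S:xi}.

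For $N\gg0$, take $L_0=L_+^N\otimes L_v$ and $L_1=L_+\otimes L_v^N$. As before, $\fF(L_0)$ is the flag bundle over $\fX^{\rm red}_{\theta+}$. Since $L_v$ has weight zero under homotheties, $\fF(L_v)$ is the quotient by $\mathbb G_m$ of the total space of $\RHom(\cA,\cE^0)$ over $S_a\times S_v$. The stack $\fF(L_1)$ is the $L_+$-semistable part of $\fF(L_v)$, that is, the locus $f\ne0$. This is the source of $p$. Homotheties act on $L_0$ and $L_1$ with non-zero weights of the same sign. So Proposition \ref{P:inv}, applied to $\epsilon D$, gives
\[\int_{p^!([S_a]\times\Xi_v)}D=\int_{\fX^{\rm red}_{\phi_v+}}D.\]

For $\theta=\phi_b$, the stack $\fX_\theta$ is the whole total space of $\RHom(\cB,\cA[1])$ over $S_a\times\fM(b)$. It is admissible for the family $\cB$. The same argument, with $L_-$ and $L_b$, removes the split extensions and gives
\[\int_{\fX^{\rm red}_{\phi_b-}}D=\int_{q^!([S_a]\times\Xi_b)}D.\]
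Together with Step 3, these equalities prove the proposition.
\end{proof}

\subsection{A Chern number}
Put $2m=a^2+2=\dim M(a)$. Let $W_v$ be the class on $M(a)$ with $\ch(W_v)=-\int_Y\kappa^\vee\ch(v)\td_Y$. Its rank is $e=\langle a,v\rangle=2m-2+\langle a,b\rangle$.

\begin{lem}\label{L:chern}
If $\langle a,b\rangle\le1$, then $c_i(W_v)$ is non-zero in cohomology for some $i>e$.
\end{lem}

\begin{proof}
For $\delta\in H^2(M(a),\C)$, the top Chern class of the twist of $W_v$ by $\delta$ is
\[\sum_i\binom{e-i}{2m-i}c_i(W_v)\,\delta^{2m-i}.\]
As $e<2m$, the terms with $i\le e$ vanish. It is enough to find one twist with non-zero top Chern number.

This question is invariant under deformations and Fourier--Mukai transforms that carry along the twisted universal family and the topological Mukai lattice. Such operations connect $M(a)$ to a moduli space of stable objects on a twisted K3 surface \cite[\S32]{BLMNPS}, then to one of twisted sheaves \cite[\S7]{BM}, and then to one of sheaves on a K3 surface $\Sigma$ \cite{Yos}.

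We now use Markman's theorem \cite{Mar2}, in the form given in \cite[\S2.2]{Ob}. Any isometry of complexified Mukai lattices that sends $a$ to $(1,0,1-m)$ induces a ring isomorphism onto $H^*(\Sigma^{[m]},\C)$. This isomorphism preserves integrals and normalized universal classes.

By Witt's theorem we may arrange that $v$ goes to the Mukai vector $(2,\beta,s)$ of a topological class $x$ of rank two, where $s=2m-2-e$ and $\beta^2=v^2+4s$. Then
\[c_2(x)=\tfrac12\beta^2+2-s=m+1+\tfrac12b^2.\]
A twist of the dual of $W_v$ becomes $-\RHom(x,\mathcal I)$, where $\mathcal I$ is the universal ideal sheaf. Up to a trivial summand, this is the tautological class $(x^\vee)^{[m]}$. In rank two, its top Chern number is $\binom{c_2(x)}m$ by \cite{MOP}, and this is positive.
\end{proof}

For two roots with $\langle a,b\rangle=1$, this number is $\binom42=6$, the degree of Voisin's map.

\subsection{The induction}

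\begin{prop}[Sums]\label{P:sum}
If $a$ and $b$ are tame and $\langle a,b\rangle\le1$, then $v=a+b$ is tame.
\end{prop}

\begin{proof}
Take $i$ as in Lemma \ref{L:chern}, and apply the correspondence \eqref{E:diag} to $c_i(W_v)$. This shows that $\int_{M(a)}c_i(W_v)D'$ is non-zero in cohomology for some descendent $D'$. The integral is tautological, because $a$ is tame. By (T2) it pairs non-trivially with a tautological cycle. So there is a descendent $\eta\in\CH^{2m-i}(M(a))$ such that
\[N=\int_{M(a)}\eta\,c_i(W_v)\ne0.\]

Let $D_0$ be any descendent of $\kappa(\cE)$. Apply Proposition \ref{P:exchange} to
\[D=D_0\cdot\eta\cdot\big(\ell(\cE)-\ell(\cA)\big)^{i-1-e}.\]

On the source of $p$ we have $\kappa(\cE)=\kappa(\cE^0)$ and $\ell(\cE)=\ell(\cE^0)+\xi$. By \eqref{E:segre}, the left-hand side is
\[\int_{\Xi_a\times\Xi_v}D_0\,\eta\,c_i(W'),\qquad\text{where }\ \ch(W')=-\int_Y\kappa(\cA)^\vee\kappa(\cE^0)\td_Y.\]
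The class $\eta\,c_i(W')$ has codimension $2m=\dim\Xi_a$, and it has degree $N$ on $\Xi_a$ times any point of $S_v$. So the left-hand side equals $N\int_{\Xi_v}D_0$.

On the source of $q$, put $\zeta=\ell(\cA)-\ell(\cB)=\xi+\ell(\cA)-\ell(\cB^0)$. The class $D$ is a descendent of $\kappa(\cA)$ and of
\[\ch(\cE)e^{-\ell(\cA)}=\kappa(\cA)+\kappa(\cB^0)e^{-\zeta}.\]
It is therefore a polynomial in $\zeta$ whose coefficients are descendents of $(\kappa(\cA),\kappa(\cB^0))$. By \eqref{E:segre}, the push-forward of each power of $\zeta$ is also such a descendent. Since $\Xi_a\times\Xi_b$ is tame, the right-hand side is tautological. Hence so is $\int_{\Xi_v}D_0$.
\end{proof}

\begin{prop}\label{P:all}
Every non-zero class in $A_2$ is tame.
\end{prop}

\begin{proof}
Orient $A_2$ by $Z$. Call a positively oriented pair of roots $(\lambda,\mu)$ with $\langle\lambda,\mu\rangle=-1$ a \emph{frame}. For $j\ge1$ and $k\ge2$, the pair $a=j\lambda+\mu$, $b=(k-1)\mu$ is positively oriented, $a$ is primitive, and $\langle a,b\rangle=(k-1)(2-j)$. Proposition \ref{P:sum} gives the following rule, valid if $j\ge2$ or $(j,k)=(1,2)$:
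\begin{equation}\label{E:rule}
j\lambda+\mu\text{ and }(k-1)\mu\text{ are tame}\quad\Longrightarrow\quad j\lambda+k\mu\text{ is tame}.
\end{equation}

We show by induction on $j$ that $j\lambda+\mu$ and $j\mu$ are tame for every frame. For $j=1$ this is Lemma \ref{L:roots}. Let $j\ge2$. The pair $(-\mu,\lambda+\mu)$ is a frame, and
\[j\lambda+\mu=(j-1)(-\mu)+j(\lambda+\mu).\]
So $j\lambda+\mu$ is tame by \eqref{E:rule}. A second use of \eqref{E:rule} shows that $j(\lambda+\mu)$ is tame. Every root is the sum of a frame, which completes the induction.

Finally, any non-zero class is $j\lambda+k\mu$ in some frame, with $0<j/2\le k\le2j$. Either \eqref{E:rule} applies, or $k=1$.
\end{proof}

We now drop the assumption on $Y$.

\begin{thm}\label{T:structure}
Let $X$ be attached to a smooth cubic fourfold $Y$. There is a class $\kappa\in\CH(X\times Y)$ such that:
\begin{enumerate}[(i)]
\item $[X]$ is tame for $\kappa$;
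\item the Chern classes of $X$ are descendents of $\kappa$, and $\Delta_X$ is a descendent of the two pull-backs of $\kappa$ to $X\times X\times Y$;
\item $(\id\times\tau)_*\kappa_j=0$ for $j\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $Y$ has no non-zero primitive Hodge class and that $X=M(v)$. Then (i) is Proposition \ref{P:all} and (ii) is \eqref{E:diag}.

For (iii), note that $\CH_0(Y)=\Q$. By decomposition of the diagonal, $\tau$ factors through the Gysin morphism of a resolution $Y'$ of a divisor in $Y$. So $(\id\times\tau)_*\kappa_j$ comes from $\CH^{j-1}(X\times Y')$. For $j\le2$ this group is spanned by exterior products, since $H^1(X)=0$. Their images are killed by $\tau$, because $\CH^{\le2}(Y)$ is spanned by powers of $h$.

Now let $Y$ and $\sigma$ be arbitrary. By \cite[\S32]{BLMNPS}, $M_\sigma(v)$ is a fibre of a smooth proper family of moduli spaces over a curve, whose very general fibre is of the kind just treated. Spread out $\kappa$ after a finite base change and specialize it. Properties (i)--(iii) are identities between cycles, so they persist. Specialization in such families of algebraic spaces is treated in \cite{Riess}.

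Finally, birational hyper-K\"ahler varieties are related by an isomorphism of their motives as algebras, which preserves the Chern classes and is inverse to its transpose (\cite{Riess}; see \cite[\S4.6]{FV}). It transports $\kappa$ and the three properties.
\end{proof}

\section{Multiplicative Chow--K\"unneth decompositions and the Section Property}\label{S:cons}

Let $X$ and $\kappa$ be as in Theorem \ref{T:structure}, with $\dim X=2n$. We present $\h(X)$ as a quotient of a free algebra and deduce Theorems \ref{T:section}, \ref{T:general} and \ref{T:mck}.

\subsection{Proof of Theorem \ref{T:mck}}
Decompose $\kappa$ along $\h(Y)=\ft\oplus\bigoplus\one(-j)$. Apart from scalars, its components are morphisms $\one(-i)\to\h(X)$ and
\[u_i=(\id\times\tau)_*\kappa_{i+2}\colon\ft(2-i)\to\h(X),\]
where $i\ge1$ by (iii). They define a morphism of algebras
\[\varphi\colon\DD=\Sym\Big(\bigoplus_{i\ge1}\ft(2-i)\oplus\one(-i)^{\oplus5}\Big)\longrightarrow\h(X).\]
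Let $\DD^i$ be the part of weight $2i$. The descendents of $\kappa$ are the images of the tautological cycles of $\DD\otimes\h(Y^k)$.

By (ii), $\Delta_X$ is the image of a tautological morphism $\one(-2n)\to\bigoplus_i\DD^{2n-i}\otimes\DD^i$. Apply $\varphi$ to the first factor. This gives morphisms $\alpha_i\colon\h(X)\to\DD^i$ for $0\le i\le2n$, which are descendents. Their sum $\alpha$ satisfies
\begin{equation}\label{E:split}
\varphi\circ\alpha=\id,\qquad\alpha\circ\varphi\text{ is tautological},
\end{equation}
the second assertion being (i).

By weights, $\alpha_i\varphi$ vanishes on $\DD^j$ for $j\ne i$. Put $\pi^{2i}=\varphi\alpha_i$. On $\DD^j$, the morphism $\pi^{2i}\varphi$ is then $\varphi$ if $j=i$ and zero otherwise. So the $\pi^{2i}$ form a Chow--K\"unneth decomposition. It is multiplicative because $\varphi$ is a morphism of algebras and $\DD^i\cdot\DD^j\subset\DD^{i+j}$. It is self-dual because $\int_X\circ\,\varphi$ is tautological, and so vanishes on $\DD^j$ for $j\ne2n$. By (ii), $c_i(X)$ comes from $\DD^i$, so it lies in $\CH^i(X)_{(0)}$.\qed

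\subsection{Proof of Theorem \ref{T:section}}
On finite-dimensional motives, reduction modulo numerical equivalence has a symmetric monoidal section $s$ that is the identity on objects \cite[\S16]{AK}. Say that a variety $X$ is \emph{split} if there is an isomorphism of algebras $\h(X)\simeq s(\overline{\h(X)})$, numerically equal to the identity, that takes the Chern classes into the image of $s$.

A split variety has the Section Property, and a product of split varieties is split. On motives of abelian type, $s$ is unique up to tensor isomorphism, and being split is equivalent to $(\star)$ \cite[Theorem 1.3 and Remark 3.11]{FV}. In particular, the Fu--Vial varieties are split.

Let $X$ be attached to $Y$, and suppose that $\ft$ is finite-dimensional. Write $s(\bar\tau)=(f\otimes\id)\tau$ with $f\in\operatorname{End}(\ft)$. Both $\tau$ and $s(\bar\tau)$ are symmetric, so $f={}^tf$. The endomorphism $f-\id$ is numerically trivial, hence nilpotent \cite{Kim}. The binomial series gives a square root $w={}^tw$ of $f$, and
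\[(w\otimes w)\tau=s(\bar\tau).\]
The dual pairing is determined by $\tau$. Hence conjugation by the automorphisms induced by $w$ takes every tautological morphism into the image of $s$. By \eqref{E:split}, the motive $\h(X)$ is the image of a tautological projector on $\DD$. Under this identification, its multiplication and its Chern classes are tautological. So $X$ is split.

This proves the first assertion. If $\h(Y)$ is of abelian type, then so is $\h(X)$, and $X$ satisfies $(\star)$.

For the converse, it suffices to show that $\ft(1)$ is a summand of $\h(X)$. The morphism $\DD^1\to\h(X)$ surjects onto $H^2(X)$, and $H^{2,0}(X)\ne0$. So $u_1$ is non-zero in cohomology, and so is the tautological morphism $\alpha u_1$. By (T2) there is a tautological morphism $\rho$ such that $\rho\alpha u_1\in\operatorname{End}(\ft(1))$ has non-zero trace. This endomorphism is a non-zero scalar, so $u_1$ is split injective.\qed

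\subsection{Proof of Theorem \ref{T:general}}
The Hodge conjecture holds for $Y$. So there is an orthogonal decomposition $\ft=\ft_{\rm tr}\oplus\one(-2)^{\oplus22-r}$. In this proof, call a morphism tautological if it is generated by the form on $\ft_{\rm tr}$, its dual, and permutations, allowing arbitrary morphisms between Tate summands of equal weight. This includes the morphisms that were tautological before.

The tautological cycles of $\DD$ are the polynomials in the Tate generators and in the scalar products between the generators $\ft_{\rm tr}(2-j)$. Their images form a subalgebra $R(X)\subset\CH(X)$ containing the Chern classes. We show that $R(X)$ maps bijectively onto the Hodge classes. It then maps bijectively onto $\overline\CH(X)$, since the intersection pairing on Hodge classes is non-degenerate.

Let $T$ be the realization of $\ft_{\rm tr}$. Its Hodge group is $\mathrm{SO}(T)$ by \cite{Zar}. Let $i\le n$. Since $n<1+2+\dots+r$, each monomial summand of $\DD^i$ involves fewer than $r$ of the generators $\ft_{\rm tr}(2-j)$. By Weyl's fundamental theorems, the $\mathrm{SO}(T)$-invariant polynomials in fewer than $r$ vectors form a polynomial ring on their scalar products. So the tautological cycles of $\DD^i$ map bijectively onto its Hodge classes. By \eqref{E:split}, the same holds for $R^i(X)$.

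For $i>n$, use $\pi^{2i}={}^t\alpha_{2n-i}\circ{}^t\varphi$. This exhibits the image of $\pi^{2i}$ as a summand of a Tate twist of $(\DD^{2n-i})^\vee$, through tautological morphisms. That motive is tautologically isomorphic to a twist of $\DD^{2n-i}$, so the previous case applies.

For very general $Y$ we have $r=22$, and the condition reads $n\le252$.\qed

\section{Necessity of finite-dimensionality}

In this section we prove Theorem \ref{T:converse}. Here $Y=Y_K\otimes_K\C$ and $n\ge4$, and we keep the notation of Section \ref{S:cons}.

\begin{lem}\label{L:quot}
Make $\one\oplus\ft$ an algebra by setting $\ft\cdot\ft=0$. There is a morphism of algebras $\psi\colon\h(X)\to\one\oplus\ft$ with $\psi u_2=\id_\ft$.
\end{lem}

\begin{proof}
Let $\psi_0\colon\DD\to\one\oplus\ft$ kill all generators except the source of $u_2$. It suffices to show that $\psi_0\alpha\varphi=\psi_0$, and only $\DD^2$ needs attention. A tautological morphism $\DD^2\to\ft$ is a scalar on each copy of $\ft$ and is zero on the other summands. So we may work in cohomology, where we must show that $\psi_0$ kills $\ker\varphi$.

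If it does not, it maps $\ker\varphi$ onto the simple Hodge structure $H^4_{\rm prim}(Y)$. Then $H^4(X)$ is spanned by $\Sym^2H^2(X)$ and five further classes, so $b_4(X)\le281$. But $b_4(X)=300$ for K3$^{[n]}$-type with $n\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
Label the factors of $X^{46}$ by $x_0,\dots,x_{22},y_0,\dots,y_{22}$. Let $G_{ij}\in\CH^4(X^{46})$ be the class $(u_2\otimes u_2)\tau$ on the factors $x_i,y_j$. The $23\times23$ determinant $\det(G_{ij})$ is homologically trivial, because $H^4_{\rm prim}(Y)$ has dimension $22$. The Section Property gives classes $g_{ij}$, numerically equivalent to $G_{ij}$, with $\det(g_{ij})=0$.

Apply $\psi^{\otimes46}$. Each $g_{ij}$ becomes a sum of components in $\CH^4(\ft^{\otimes J})$, where $J$ runs through the sets of labels. The components with $|J|\le1$ vanish, since $\CH^4(\ft)=0$. Hence only components with $|J|=2$ contribute to the part of the determinant in $\ft^{\otimes46}$. Those of $g_{ij}$ are numerically trivial unless $J=\{x_i,y_j\}$.

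Let $\gamma_{ij}$ be the component of $g_{ij}$ for $J=\{x_0,y_0\}$. Separate the terms of the determinant in which $x_0$ and $y_0$ form a pair from the others. We obtain
\begin{equation}\label{E:rank}
\sum_{i,j}\delta_{ij}\cdot\gamma_{ij}(x_0,y_0)=\sum_{l=1}^{N-1}P_l(x_0)\,Q_l(y_0)
\end{equation}
for some $N$. Here the cofactors $\delta_{ij}$ involve only the other $44$ labels, $P_l$ does not involve $y_0$, and $Q_l$ does not involve $x_0$. For $(i,j)\ne(0,0)$, the cycle $\delta_{ij}$ is numerically trivial, since it uses an entry of row $0$ or column $0$. The cycle $\delta_{00}$ is numerically equivalent to $\det(\tau(x_i,y_j))_{1\le i,j\le22}$.

Read \eqref{E:rank} in the Chow ring of the symmetric algebra on the $44$ copies of $\ft$ and $2N$ new copies $x'_1,\dots,x'_N,y'_1,\dots,y'_N$. This ring is commutative. Substitute $(x'_k,y'_{k'})$ for $(x_0,y_0)$. The resulting $N\times N$ matrix has determinant zero, by the shape of the right-hand side.

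Expand this determinant using the left-hand side. The class of $\delta_{00}^N$ is a power of a non-zero polynomial, so by (T2) it has non-zero intersection number with some cycle. All other monomials in the $\delta_{ij}$ are numerically trivial. Pairing with that cycle gives
\[\det\big(\gamma_{00}(x'_k,y'_{k'})\big)=0.\]
In other words, $\gamma=\gamma_{00}$ is an endomorphism of $\ft$ of trace $22$ with $\bigwedge^N\gamma=0$.

Spread out $\gamma$ and specialize it to a finite Galois extension of $K$, of degree $d$. Both properties persist. The sum of its conjugates $\gamma_1,\dots,\gamma_d$ is defined over $K$. By (T3) it is tautological, so it equals $d\cdot\id_\ft$. Every term in the expansion of $\bigwedge^{dN}(\gamma_1+\dots+\gamma_d)$ contains some $\gamma_k$ at least $N$ times, and therefore vanishes. Thus $\bigwedge^{dN}\ft=0$ for the generic cubic. By specialization, the same holds for every smooth cubic fourfold.
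\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem{AHLH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem{AK} Y.~Andr\'e and B.~Kahn, \emph{Nilpotence, radicaux et structures mono\"idales}, Rend. Sem. Mat. Univ. Padova \textbf{108} (2002).

\bibitem{AKLPR} D.~Aranha, A.~Khan, A.~Latyntsev, H.~Park and C.~Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.

\bibitem{BFMS} I.~Barros, L.~Flapan, A.~Marian and R.~Silversmith, \emph{On product identities and the Chow rings of holomorphic symplectic varieties}, arXiv:1912.13419.

\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES \textbf{133} (2021).

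\bibitem{BLMS} A.~Bayer, M.~Lahoz, E.~Macr\`i and P.~Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

\bibitem{BM} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{Bue} T.-H.~B\"ulles, \emph{Motives of moduli spaces on K3 surfaces and of special cubic fourfolds}, Manuscripta Math. \textbf{161} (2020).

\bibitem{Chen} H.~Chen, \emph{The Voisin map via families of extensions}, Math. Z. \textbf{299} (2021).

\bibitem{Dav} B.~Davison, \emph{Purity and 2-Calabi--Yau categories}, Invent. Math. \textbf{238} (2024).

\bibitem{Diaz} H.~A.~Diaz, \emph{The Chow ring of a cubic hypersurface}, Int. Math. Res. Not. (2021).

\bibitem{FF} S.~Floccari and L.~Fu, \emph{The hyper-Kummer construction}, arXiv:2607.07528.

\bibitem{FFZ} S.~Floccari, L.~Fu and Z.~Zhang, \emph{On the motive of O'Grady's ten-dimensional hyper-K\"ahler varieties}, Commun. Contemp. Math. \textbf{23} (2021).

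\bibitem{FLV1} L.~Fu, R.~Laterveer and C.~Vial, \emph{Multiplicative Chow--K\"unneth decompositions and varieties of cohomological K3 type}, Ann. Mat. Pura Appl. \textbf{200} (2021).

\bibitem{FLV2} L.~Fu, R.~Laterveer and C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, J. \'Ec. polytech. Math. \textbf{8} (2021).

\bibitem{FV} L.~Fu and C.~Vial, \emph{Distinguished cycles on varieties with motive of abelian type and the Section Property}, J. Algebraic Geom. \textbf{29} (2020).

\bibitem{Huy} D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. \textbf{153} (2017).

\bibitem{Joyce} D.~Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem{Khan} A.~Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem{KL} Y.-H.~Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013).

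\bibitem{Kim} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005).

\bibitem{KM} A.~Kuznetsov and D.~Markushevich, \emph{Symplectic structures on moduli spaces of sheaves via the Atiyah class}, J. Geom. Phys. \textbf{59} (2009).

\bibitem{Lat} R.~Laterveer, \emph{A family of cubic fourfolds with finite-dimensional motive}, J. Math. Soc. Japan \textbf{70} (2018).

\bibitem{LLPZ} C.~Li, Y.~Lin, L.~Pertusi and X.~Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, preprint (2024).

\bibitem{MOP} A.~Marian, D.~Oprea and R.~Pandharipande, \emph{Higher rank Segre integrals over the Hilbert scheme of points}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem{Mar1} E.~Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002).

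\bibitem{Mar2} E.~Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{17} (2008).

\bibitem{MN} D.~Maulik and A.~Negu\c{t}, \emph{Lehn's formula in Chow and conjectures of Beauville and Voisin}, arXiv:1904.05262.

\bibitem{Moc} T.~Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. \textbf{1972}, Springer, 2009.

\bibitem{Ob} G.~Oberdieck, \emph{Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces}, SIGMA \textbf{18} (2022), 076.

\bibitem{OS} P.~O'Sullivan, \emph{Algebraic cycles on an abelian variety}, J. Reine Angew. Math. \textbf{654} (2011).

\bibitem{Pri} J.~P.~Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, Forum Math. Sigma \textbf{12} (2024).

\bibitem{Riess} U.~Rie{\ss}, \emph{On the Chow ring of birational irreducible symplectic varieties}, Manuscripta Math. \textbf{145} (2014).

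\bibitem{SV} M.~Shen and C.~Vial, \emph{The Fourier transform for certain hyperK\"ahler fourfolds}, Mem. Amer. Math. Soc. \textbf{240} (2016).

\bibitem{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{Vo08} C.~Voisin, \emph{On the Chow ring of certain algebraic hyper-K\"ahler manifolds}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem{Vo16} C.~Voisin, \emph{Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties}, in: K3 surfaces and their moduli, Progr. Math. \textbf{315}, 2016.

\bibitem{Yin} Q.~Yin, \emph{Finite-dimensionality and cycles on powers of K3 surfaces}, Comment. Math. Helv. \textbf{90} (2015).

\bibitem{Yos} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. \textbf{45} (2006).

\bibitem{Zar} Yu.~Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. \textbf{341} (1983).

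\end{thebibliography}

\end{document}
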